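\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\db}{\bar{\partial}}

\title{Moduli spaces of twisted curves and Campana curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
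\keywords{Rational curves, Deligne--Mumford stacks, Campana orbifolds, moduli spaces, Brauer groups}
\subjclass[2020]{14H10, 14M22, 14F22, 14D23}

\begin{document}

\begin{abstract}
We classify, up to stabilization, the components of the spaces of free curves with prescribed twisted sectors and contact orders on a smooth Deligne--Mumford stack with boundary. In each sufficiently positive numerical class, their number is the order of a partially unramified Brauer group. This proves a stable form of the component count in Geometric Manin's Conjecture, for source curves of every genus, on all rationally connected smooth projective stacks and on log smooth weak Fano Campana orbifolds.
\end{abstract}

\maketitle

\section{Introduction}

All varieties and stacks are defined over $\CC$.
\emph{Geometric Manin's Conjecture} \cite{LT} concerns the components of the spaces of curves on a Fano variety. Once accumulating components are removed, the number of components in a sufficiently positive numerical class should be the order of the Brauer group. Okamura \cite{Oka} gave the first verification with a nontrivial Brauer group: a general Artin--Mumford double solid has two Manin components in each degree at least $2$.

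Manin's conjecture belongs to a larger family of counting problems. These include Malle's conjecture, rational points on stacks (\cite{ESZB}, \cite{DY}), and Campana points. Brauer groups occur in the predicted constants (\cite{LS}, \cite{CLTT}), although for Campana points \cite{CLTT} leaves the role of transcendental classes open. Over a function field, each of these problems counts curves whose behaviour at finitely many moving points is prescribed. We show that one Brauer group governs the components in all of these settings.

Let $\cX$ be a smooth connected proper Deligne--Mumford stack with projective coarse space. Let $D$ be a simple normal crossings divisor and put $U=\cX\setminus D$. A \emph{type} specifies a twisted sector and contact orders with $D$. For a finite set $\cA$ of types, an \emph{$\cA$-curve} is a map from a punctured curve to $U$ all of whose punctures have types in $\cA$. It has a class in $H_2(U^+,\ZZ)$, where $U^+$ is obtained from $U$ by attaching a disc bundle for each type. Each type also defines a residue on $\Br(U)$, and we write $\Br_\cA(U)$ for the common kernel of these residues.

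A component of free curves is \emph{good} if its evaluation map has irreducible general fibre. Good components play the role of Manin components here. A good component $T$ of rational curves can be glued to any free component $M$, giving a component $M+T$. Precise definitions are in Sections \ref{sec:prelim} and \ref{sec:top}. Our hypotheses are:
\begin{enumerate}
\item[(H1)] there is a very free rational $\cA$-curve;
\item[(H2)] the loops around punctures of the types in $\cA$ normally generate $\pi_1(U)$.
\end{enumerate}
Under (H1), the normal subgroup in (H2) always has finite index, so (H2) only excludes a finite cover. Our main result is the following.

\begin{thm}[= Theorem \ref{thm:main} + Proposition \ref{prop:brauer}]\label{thm:intro}
Assume \textup{(H1)} and \textup{(H2)}. There is a good component $T$ of rational $\cA$-curves such that the following hold for $\cA$-curves with any fixed smooth projective source $C$.
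\begin{enumerate}[(1)]
\item Two free components $M,M'$ have the same class in $H_2(U^+,\ZZ)$ if and only if $M+kT=M'+kT$ for $k\gg0$.
\item For every $\beta\in H_2(U^+,\ZZ)$ and $k\gg0$, some free component has class $\beta+k[T]$.
\item For every free component $M$, the component $M+T$ is good.
\item The torsion subgroup of $H_2(U^+,\ZZ)$ is dual to $\Br_\cA(U)$, and the quotient by torsion is the group of numerical classes.
\end{enumerate}
\end{thm}

Call $M$ and $M'$ \emph{stably equivalent} if $M+kT=M'+kT$ for some $k$.

\begin{cor}[= Corollary \ref{cor:count}]\label{cor:introcount}
Assume \textup{(H1)} and \textup{(H2)}, and fix $C$. Let $\Lambda$ be a cone spanned by finitely many classes of free rational $\cA$-curves. Every numerical class in a suitable translate of $\Lambda$ carries exactly $|\Br_\cA(U)|$ stable equivalence classes of free components, and each of them contains a good component.
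\end{cor}

\begin{cor}[= Corollary \ref{cor:apps}]\label{cor:introapps}
The hypotheses hold in the following cases.
\begin{enumerate}[(1)]
\item The coarse space of $\cX$ is rationally connected, $D=\emptyset$, and $\cA$ consists of all twisted sectors.
\item $\cX=X$ is a variety, $-(K_X+\sum(1-1/m_i)D_i)$ is nef and big for some integers $m_i\ge2$, and $\cA$ contains the contact orders $m_i$ and $m_i+1$ along each $D_i$. Here $\Br_\cA(U)=\Br(X)$.
\item The orbifold is as in \textup{(2)}, its orbifold fundamental group is trivial, and $\cA$ consists of the contact orders $m_i$ only. Here
\[
\Br_\cA(U)=\{\alpha\in\Br(U)\mid m_i\,\partial_{D_i}\alpha=0\text{ for all }i\}.
\]
\end{enumerate}
\end{cor}

For example, in each large even degree, the free rational plane curves everywhere tangent to a smooth quintic form exactly $2^{12}$ families up to stable equivalence, although $\Br(\PP^2)=0$.

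Two extreme cases of Theorem \ref{thm:intro} with $C=\PP^1$ are known. For $\cX=BG$ it is the stable form of the Conway--Parker theorem on Hurwitz spaces (\cite{FV}, \cite{EVW}, \cite{Woo}), and our space $U^+$ is modelled on a construction of \cite{EVW}. For a smooth projective variety with $D=\cA=\emptyset$, Hu and Wu \cite{HW} proved that rational curves generate $H_2$ (see also \cite{TX}), and Beraldo \cite{Ber} determined the stable homotopy type of the space of based rational curves.

Our analytic tool is the grafting method of \cite{Don}, \cite{Gou}, \cite{DGX}, \cite{HW} and \cite{Ber}. In particular, the use of weak convergence, a compact right inverse and auxiliary parameters appears in \cite{Ber}. We carry out the grafting in the presence of moving punctures, both on the curve and on the grafted spheres. We also need to remove negatively oriented punctures from homotopies, and for this we extend the group completion argument behind the Conway--Parker theorem.

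The integer $k$ in Theorem \ref{thm:intro}(1) depends on $M$ and $M'$. Thus the lower bound $|\Br_\cA(U)|$ for the number of good components needs no stabilization, but the upper bound is proved only stably. We do not prove movable bend-and-break or unstabilized uniqueness.

\subsection*{Outline}
Section \ref{sec:prelim} introduces $\cA$-curves and the gluing of components. In Section \ref{sec:top} we construct $U^+$, identify the Brauer group, and solve the topological version of the problem. In Section \ref{sec:main} we pass from smooth maps to algebraic curves and prove the results above.

\section{Preliminaries}\label{sec:prelim}

We keep the notation $\cX$, $D=\sum D_i$ and $U$. Let $X$ be the coarse space and $n=\dim\cX$. The curve $C$ is smooth, projective and connected, of genus $g$.

\subsection{Types and $\cA$-curves}

Let $\Delta$ be the closed unit disc with coordinate $z$. A \emph{germ} is a representable holomorphic map to $\cX$ from the $r$-th root stack of $(\Delta,0)$, for some $r\ge1$, which sends $\Delta\setminus\{0\}$ into $U$. Near the centre, choose a chart with coordinates $x_1,\dots,x_n$ in which $\mu_r$ acts diagonally and $D=\{x_1\cdots x_l=0\}$. The germ then has the form
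\begin{equation}\label{eq:germ}
x_i=z^{m_i/r}\,y_i(z)\qquad(1\le i\le n)
\end{equation}
with $y_i$ holomorphic. For $i\le l$ we have $m_i>0$ and $y_i(0)\neq0$. For $i>l$, the integer $0\le m_i<r$ is the weight of $\mu_r$.

The \emph{type} of the germ consists of $r$, the contact orders $m_1,\dots,m_l$, and the connected component containing the centre in the stack of representable maps from $B\mu_r$ to the relevant open stratum of $(\cX,D)$. Nearby germs of the same type are obtained by varying $y=(y_i)$ freely. The space $L_c$ of germs of type $c$ is connected. The type with $r=1$ and $l=0$ is called trivial. We fix a finite set $\cA$ of nontrivial types.

\begin{dfn}
An \emph{$\cA$-curve} with source $C$ is a finite set $P\subset C$ of \emph{punctures} together with a morphism $f\colon C\setminus P\to U$ which extends at each puncture to a germ of a type in $\cA$. It is \emph{rational} if $C=\PP^1$. We write $\Mor_\cA(C,\cX)$ for the moduli stack, in which $C$ is fixed and $P$ varies.
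\end{dfn}

This stack is algebraic and locally of finite type by \cite{AV}, since contact orders impose locally closed conditions. Holomorphic $\cA$-curves are algebraic by GAGA.

Let $\cT_f$ be the vector bundle on $C$ which equals $f^*T_U$ off $P$ and has the frame $\partial/\partial y_i$ at a puncture. It controls deformations with $P$ fixed. The differential of $f$ maps $T_C(-P)$ to $\cT_f$. The sheaf of first-order deformations with moving punctures is
\[
\cN_f=(\cT_f\oplus T_C)/T_C(-P),\qquad 0\to\cT_f\to\cN_f\to\bigoplus_{p\in P}T_pC\to0 .
\]
Local deformations are unobstructed by \eqref{eq:germ}, so all obstructions lie in $H^1(\cN_f)$.

\begin{dfn}
An $\cA$-curve is \emph{free} if $H^1(\cN_f(-q))=0$ for all $q\in C$. A rational $\cA$-curve is \emph{very free} if $H^1(\cN_f(-2))=0$. A \emph{free component} is a connected component of the smooth open substack of free curves. A rational free component is called very free if its general member is.
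\end{dfn}

\begin{lem}\label{lem:criterion}
Suppose that $f$ lies in a holomorphic family of $\cA$-curves whose evaluation at distinct points $z_0,\dots,z_{2g}\in C\setminus P$ is submersive at $f$. Then $f$ is free.
\end{lem}
\begin{proof}
The sections of $\cN_f$ vanishing at $z_1,\dots,z_{2g}$ span the fibre at $z_0$. They give a map $\cO(z_1+\dots+z_{2g})^{\oplus n}\to\cN_f$ with torsion cokernel. Line bundles of degree $2g-1$ have no $H^1$.
\end{proof}

In the same way, by generic smoothness, a family of rational $\cA$-curves joining two general points has a very free member.

\subsection{Gluing of components}\label{subsec:gluing}

A \emph{free tree} is a map from a nodal curve, made of $C$ and trees of rational curves, which is a free $\cA$-curve on each component and whose nodes are not punctures. Constant rational components are allowed. Let $\rho$ be the contraction to $C$. The sheaves $\cN_f$ glue to a sheaf $\cN$. Adding one component at a time shows that
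\[
H^1(\cN\otimes\rho^*\cO(-q))=0\quad(q\in C),\qquad H^1(\cN(-q'))=0
\]
for every smooth point $q'$ which is not a puncture. Hence free trees form a smooth stack in which free $\cA$-curves are dense. Each free tree therefore determines a free component, and this component is locally constant in families. The tree can be smoothed while keeping its value at $q'$.

The same argument gives two further facts. A rational tree with a very free component has very free smoothings. If a tree has $m$ very free leaves, then a general curve $f$ of its component satisfies $H^1(\cN_f(-q_1-\dots-q_m))=0$ for general points $q_i$.

For a free component $M$, let $M^\bullet$ be the stack of pairs $(f,q)$ with $q$ not a puncture. The evaluation map $M^\bullet\to U$ is smooth. We call $M$ \emph{good} if its geometric generic fibre is irreducible. The construction of such families goes back to Koll\'ar \cite{Kol03}.

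\begin{lem}\label{lem:good}
Let $M$ be a free component and $T$ a good rational component.
\begin{enumerate}[(1)]
\item All trees made of one curve of $M$ and one curve of $T$ determine the same component $M+T$. A comb with handle in $M$ and teeth in good components $T_1,\dots,T_m$ determines $M+T_1+\dots+T_m$, independently of order and bracketing.
\item If $M$ is good, so is $M+T$.
\item If $M$ is rational, there are a good component $M^\natural$ and a dense open $V\subset U$ with the following property. Each curve of $M$ meeting $V$ is part of a free tree which determines $M^\natural$ and consists of a constant component and curves of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
The stack $M^\bullet\times_UT^\bullet$ is smooth over $M^\bullet$ with irreducible geometric generic fibre, so it is irreducible. This defines $M+T$. For a comb, smooth the nodes one at a time. For independence of the bracketing, use a tree in which a constant component joins three curves; the sums involved are defined by (2).

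For any free component, the connected components of the general fibres of evaluation form a connected finite \'etale cover of a dense open subset of $U$. This cover is unchanged if we also allow pointed free trees. A family of pointed trees with irreducible geometric generic fibre over $U$ gives a section, and then the component is good.

For (2), use a constant component which carries the marked point, a curve of $M$ and a curve of $T$. For (3), choose $V$ over which the cover associated with $M$ is finite \'etale. Over $x\in V$, use a constant component which carries the marked point and one curve from each connected component of $M^\bullet_x$. Both families have irreducible general fibres.
\end{proof}

For a finite set $\Theta$ of good rational components, let $T_\Theta$ be their sum. Let $U_\Theta$ be the set of points $x\in U$ such that the tangent vectors at $x$ of the curves of $\Theta$ span $T_xU$. It is Zariski open, because the evaluation maps are smooth. It is nonempty if $\Theta$ contains a very free component.

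\section{Topological classes and the Brauer group}\label{sec:top}

\subsection{The space $U^+$}

In topological statements we replace stacks by their homotopy types \cite{Noo12}. The circle acts on $L_c$ by rotating $\Delta$. Let $B_c$ be the homotopy quotient, so that $L_c\to B_c$ is a circle bundle. Evaluation at $z=1$ maps $L_c$ to $U$.

\begin{dfn}
The space $U^+$ is obtained from $U$ by attaching, for each $c\in\cA$, the disc bundle over $B_c$ along the evaluation map $L_c\to U$.
\end{dfn}

By van Kampen's theorem, (H2) says that $U^+$ is simply connected. The Thom isomorphism gives
\[
H^i(U^+,U)=\bigoplus_{c\in\cA}H^{i-2}(B_c)
\]
with any coefficients, and likewise in homology. In particular, $H_2(U^+,\ZZ)$ is finitely generated. Evaluating germs on the whole disc extends $U\to X$ to a map $U^+\to X$.

A \emph{smooth $\cA$-map} is a smooth map $F\colon C\setminus P\to U$ which is holomorphic near each puncture and has a type in $\cA$ there. Homotopies of such maps may move the punctures, but they preserve their number and types. A smooth $\cA$-map defines a map $C\to U^+$ up to homotopy, and hence a class $[F]\in H_2(U^+,\ZZ)$. The same construction works in families. Smoothing a node is topologically a connected sum, so $[M+T]=[M]+[T]$. The \emph{monodromy group} of $F$ is the image of $\pi_1(C\setminus P)$ in $\pi_1(U)$.

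The Kummer sequence gives $\Br(U)=H^2(U,\QQ/\ZZ)/(\Pic(U)\otimes\QQ/\ZZ)$. Every class in $\Pic(U)\otimes\QQ$ comes from $X$ and so extends to $U^+$. The boundary map of $(U^+,U)$ therefore induces \emph{residues}
\[
\partial_c\colon\Br(U)\to H^1(B_c,\QQ/\ZZ).
\]
We put $\Br_\cA(U)=\bigcap_{c\in\cA}\ker\partial_c$.

\begin{rem}\label{rem:residue}
The residue $\partial_c\alpha$ evaluates $\alpha$ on the torus swept out by the boundaries of a loop of germs. On a variety, for contact order $m$ along $D_i$, this torus covers the tube over a loop in $D_i$ with degree $m$. So $\partial_c\alpha=0$ if and only if $m\,\partial_{D_i}\alpha=0$. For $\cX=BG$ and a conjugacy class $c$, the tori come from commuting pairs whose first entry lies in $c$. For $D=\emptyset$, the group $\Br_\cA(U)$ is the geometric counterpart of the partially unramified Brauer group of \cite{LS}.
\end{rem}

We use the following consequence of (H1) twice. Let $V\subset U$ be dense and open, and let $x\in V$ be general. There is a family $(h_\sigma)_{\sigma\in S}$ of rational $\cA$-curves over a smooth connected variety, with an identification $h_\sigma(0)=x$ over $S$, such that
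\begin{equation}\label{eq:family}
\mathcal V=\{(\sigma,q)\mid q\text{ is not a puncture and }h_\sigma(q)\in V\}\longrightarrow V
\end{equation}
is dominant. After shrinking $S$, the map $\mathcal V\to S$ is a topological fibre bundle. Any dense open subset of $\mathcal V$ contains a locally closed subvariety which is finite \'etale over a dense open subset of $V$.

\begin{prop}\label{prop:brauer}
Assume \textup{(H1)}. Then $H^2(U^+,\QQ)$ is spanned by $\Pic(X)$ and the Thom classes, and
\[
\Br_\cA(U)\cong\operatorname{Hom}\bigl(H_2(U^+,\ZZ)_{\mathrm{tors}},\QQ/\ZZ\bigr).
\]
\end{prop}
\begin{proof}
Let $\eta\in H^2(U^+,\QQ)$, and take the family \eqref{eq:family} with $V=U$. The pullback of $\eta$ to $S\times\PP^1$ vanishes on $S\times\{0\}$, and hence on $S\times\mathbb A^1$. So $\eta|_U$ pulls back to zero on a dense open subset of $\mathcal V$. By transfer from a finite \'etale multisection, $\eta$ vanishes on a dense open subset of $U$. Thus $\eta|_U$ is a combination of divisor classes. After subtracting a class from $\Pic(X)\otimes\QQ$, it comes from $H^2(U^+,U;\QQ)$. This proves the first assertion.

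The map $H^2(U^+,\QQ/\ZZ)\to\Br_\cA(U)$ is surjective by definition. Its kernel consists of the images of rational combinations of line bundles and Thom classes. By the first assertion, this is the image of $H^2(U^+,\QQ)$. The universal coefficient theorem finishes the proof.
\end{proof}

Thus the image of $[f]$ modulo torsion records exactly the degrees of line bundles on $f$ and the number of punctures of each type. We call the elements of $H_2(U^+,\ZZ)/\mathrm{tors}$ \emph{numerical classes}.

\subsection{Smooth $\cA$-maps up to homotopy}

\begin{lem}\label{lem:germs}
Assume \textup{(H1)}, and let $V\subset U$ be dense and open. Let $\ell$ be a germ, of trivial type or of a type in $\cA$, with $\ell(\Delta\setminus\{0\})\subset V$. Then there is a smooth $\cA$-map $F$ from $\PP^1$ which agrees with $\ell$ near some point and sends the support of $\db F$ into $V$.
\end{lem}
\begin{proof}
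Let $h$ be a member of the family \eqref{eq:family}. The image of $\pi_1(\mathcal V)$ has finite index in $\pi_1(V)$, because there is a finite \'etale multisection over a dense open subset. The section $q=0$ is contracted, so this image is also the image $H$ of $\pi_1(h^{-1}(V))$.

The group $H$ is generated by loops $\gamma_1,\dots,\gamma_m$ around the points of $\PP^1\setminus h^{-1}(V)$, and $\gamma_1\cdots\gamma_m=1$. Hence every element of $H$ is a word in the $\gamma_i$ with nonnegative exponents. Let $\gamma$ be the boundary loop of $\ell$, and choose $e>0$ with $\gamma^{-e}\in H$. We obtain a relation $\gamma^e\gamma_{i_1}\cdots\gamma_{i_t}=1$, which gives a map from a sphere with holes to $V$. Fill the holes with $e$ copies of $\ell$ and with the corresponding germs of $h$, and smooth the result inside $V$.
\end{proof}

With $V=U$, the subgroup $H$ dies in $\pi_1(U^+)$. So (H1) implies that $\pi_1(U^+)$ is finite.

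Call a smooth $\cA$-map $\tau$ from $\PP^1$ \emph{full} if it has a puncture of every type in $\cA$ and its monodromy group is $\pi_1(U)$. A connected sum $F\#\tau$ depends on a path in $U$ joining the two maps. If $\tau$ is full, any change of path can be realized by moving the attaching point on $\tau$. So $F\#\tau$ is well defined up to homotopy. We write $F\#a\tau$ for the sum with $a$ copies.

\begin{prop}\label{prop:top}
Assume \textup{(H2)}, and let $\tau$ be full.
\begin{enumerate}[(1)]
\item For each $\beta\in H_2(U^+,\ZZ)$ there is a smooth $\cA$-map from $C$ of class $\beta+a[\tau]$ for some $a\ge0$.
\item If $F,F'$ are smooth $\cA$-maps from $C$ with $[F]=[F']$, then $F\#a\tau$ and $F'\#a\tau$ are homotopic as smooth $\cA$-maps for $a\gg0$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $U^+$ is simply connected, homotopy classes of maps $C\to U^+$ correspond bijectively to elements of $H_2(U^+,\ZZ)$. Make such a map transverse to the zero sections $B_c$. It is then described by finitely many disjoint parametrized discs in $C$, each labelled by a germ, and a map from their complement to $U$ which agrees with the labels on the boundary circles. Call a disc positive or negative according to the orientation of its parametrization.

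The space of configurations of positive discs is homotopy equivalent to its subspace of holomorphically parametrized discs. By isotopy extension and smoothing, maps and homotopies with only positive discs therefore give smooth $\cA$-maps and homotopies of these.

For each $c\in\cA$, fix a disc $\Delta_c$ around a puncture of $\tau$ of type $c$. Given a negative disc with label $\ell\in L_c$, choose a path in $L_c$ from $\tau|_{\Delta_c}$ to $\ell$. Replace the negative disc by the restriction of $\tau$ to the complement of $\Delta_c$, joined to the rest by the collar of boundary loops along the path. The orientations match, all new punctures are positive, and the class increases by $[\tau]$. Doing this for every negative disc proves (1).

For (2), choose a homotopy $C\times[0,1]\to U^+$ from $F$ to $F'$ transverse to the zero sections. Their preimage is a compact one-manifold, and we may assume that time is a Morse function on it. Between critical times, the discs and their labels move continuously. Near a critical point we may take the map to $B_c$ to be constant. Crossing that point then inserts or deletes a connected summand $\ell\cup\bar\ell$, made of a positive and a negative disc with the same label. There are equally many insertions and deletions, because there are no negative discs at the ends.

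Choose a path as above when a negative disc appears, and prolong it as the label moves. Replace all negative discs at all times. Between critical times this gives a homotopy with only positive discs. A summand $\ell\cup\bar\ell$ becomes a copy of $\tau$ whose germ on $\Delta_c$ has been moved along the chosen path. Whatever the path is, this copy is homotopic to $\tau$. Hence $F$ and $F'$ are related by homotopies, together with equally many insertions and deletions of a summand $\tau$. Since connected sum with $\tau$ is well defined, (2) follows.
\end{proof}

\section{Components of the spaces of $\cA$-curves}\label{sec:main}

\subsection{Grafting with punctures}

\begin{prop}\label{prop:graft}
Let $\Theta$ be a finite set of good rational components.
\begin{enumerate}[(1)]
\item Let $F$ be a smooth $\cA$-map which meets $U_\Theta$ and sends the support of $\db F$ into $U_\Theta$. Then some free $\cA$-curve $u$ is homotopic to a connected sum of $F$ with curves of $\Theta$. If $F$ is holomorphic near a point $z_0$ which is not a puncture, we can arrange that $u(z_0)=F(z_0)$ and that $du(z_0)$ is arbitrarily close to $dF(z_0)$.
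\item Suppose $U_\Theta=U$. Let $F_0\in M_0$ and $F_1\in M_1$ be free $\cA$-curves which are homotopic as smooth $\cA$-maps. Suppose that $H^1(\cN_{F_i}(-z_0-\dots-z_{2g}))=0$ for $i=0,1$ and general points $z_j$. Then $M_0+kT_\Theta=M_1+kT_\Theta$ for some $k$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat both cases with a smooth family $F_s$. In (1) the parameter $s$ takes one value, and in (2) it runs over $[0,1]$. Choose the points $z_0,\dots,z_{2g}$ off the paths of the punctures. Points near $F_s(z)$ are always taken in an \'etale chart to which $F_s$ has been lifted near $z$.

\medskip\noindent\emph{Step 1: nearby maps.}
Let $E_s$ be the complex vector bundle on $C$ which equals $F_s^*T_U$ off the punctures and has the frame $\partial/\partial y_i$ near them. Choose the charts \eqref{eq:germ} smoothly in $s$. For small $\xi\in(E_s)_z$ and $b=(b_p)\in\CC^P$, we construct a map $\Phi_s(z,\xi,b)$ which is smooth, is holomorphic in $(\xi,b)$, and satisfies
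\[
\Phi_s(z,0,0)=F_s(z),\qquad \partial_\xi\Phi_s(z,0,0)=\mathrm{id}.
\]
Near a puncture $p$, in a coordinate $z$ centred at $p$, it is given by
\begin{equation}\label{eq:chart}
x_i=(z-b_p)^{m_i/r}\,(y_i(z)+\xi_i).
\end{equation}
Elsewhere we construct the inverse $(z,x,b)\mapsto\xi$. It must be holomorphic in $(x,b)$, vanish at $(F_s(z),0)$, and have $x$-derivative the identity there. Any chart gives such a map locally, and so does \eqref{eq:chart} on an annulus around $p$. These conditions are convex, so a partition of unity in $(z,s)$ glues the local maps.

Identify all $E_s$ with one bundle $E$, and fix a Cauchy--Riemann operator $\db$ on it. For a small section $\xi$, the map $x(z)=\Phi_s(z,\xi(z),b)$ satisfies
\[
(\partial_\xi\Phi_s)^{-1}\db x=\db\xi+H_s(z,\xi,b),
\]
where $H_s$ is smooth on all of $C$ and holomorphic in $(\xi,b)$. Near a puncture, the right side vanishes exactly when the functions $\xi_i$ are holomorphic. In that case $x$ has a puncture of the same type at $z=b_p$.

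\medskip\noindent\emph{Step 2: teeth.}
Let $(z,s)$ be a point mapped into $U_\Theta$. On a neighbourhood of it, $F$ lifts to a small ball in a chart. Over this ball there are $n$ holomorphic families $\tau(x,w)$, $w\in\PP^1$, of curves of $\Theta$, such that $\tau(x,0)=x$ and the vectors $\partial_w\tau(x,0)$ form a frame. For small $w$ put
\[
v(x,w)=(\partial_x\tau)^{-1}\partial_w\tau .
\]
By a partition of unity, we find finitely many such families $\tau_k$ and smooth $(0,1)$-forms $\alpha_k$, compactly supported in the corresponding neighbourhoods, with
\[
\db F_s=\sum_k\alpha_k\,v_k(F_s,0).
\]
The forms $\alpha_k$ vanish wherever $\db F_s$ does. Put $W_k(z,s,\xi,b,w)=(\partial_\xi\Phi_s)^{-1}v_k(\Phi_s,w)$.

We shall enlarge this list by forms depending on a parameter $\lambda\in\CC^m$. For $\eta=(\xi,b,\lambda)$ set
\[
G_s(\eta)=\db\xi+H_s(z,\xi,b)-\sum_k\alpha_k(z,s,\lambda)\,W_k(z,s,\xi,b,0).
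\]
Let $L_s$ be the derivative of $G_s$ at $0$. We require $G_s(0)=0$, and that
\begin{equation}\label{eq:onto}
\eta\longmapsto\bigl(L_s\eta,\ \xi(z_0),\dots,\xi(z_{2g})\bigr),\qquad
W^{1,4}\oplus\CC^P\oplus\CC^m\longrightarrow L^4\oplus\bigoplus_iE_{z_i}
\end{equation}
is surjective for every $s$.

Fix $s$. The $\xi$-part of $L_s$ is a complex linear Cauchy--Riemann operator. On sections vanishing at the $z_i$ it has a finite-dimensional cokernel. Functionals annihilating its image are holomorphic off the $z_i$. So the cokernel is spanned by smooth forms supported in any given nonempty open set.

Take this set inside a neighbourhood carrying a frame of teeth, and take a cutoff function $\chi(z,s)$ equal to $1$ on it for nearby $s$. Add each member of the frame to the list twice, with the forms
\[
\chi\Bigl(1+\sum_i\lambda_i\varphi_i\Bigr)d\bar z\qquad\text{and}\qquad-\chi\,d\bar z .
\]
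The two contributions cancel at $\lambda=0$. For suitable functions $\varphi_i$, depending on the member of the frame, the $\lambda$-derivatives span the cokernel. Surjectivity is open in $s$, so finitely many additions suffice. For small $\lambda$, the zero set of each $\alpha_k$ is independent of $\lambda$.

In case (2), the $\xi$-part of $L_s$ at $s=0,1$ is the Dolbeault operator of $\cT_{F_s}$, and the $b$-part gives the connecting map of the extension $\cN_{F_s}$. So \eqref{eq:onto} is surjective near the ends by hypothesis, and we can take all $\alpha_k$ to vanish at $s=0,1$. In case (1), if $F$ is holomorphic near $z_0$, we take all $\alpha_k$ to vanish near $z_0$.

\medskip\noindent\emph{Step 3: inserting the teeth.}
Triangulate $C$ so that each closed triangle lies in a coordinate chart, and write $\alpha_k=a_k\,d\bar z$ there. Fill each triangle with a grid of squares of side $\delta$. Discard the squares which meet an edge or contain some $z_i$. If the list has $K$ members, place in each remaining square $K$ disjoint discs of radius $\delta/(3K)$, one for each member.

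Let $\Delta_j$ be these discs, with centres $c_j$ and indices $k(j)$. Let $\beta_j$ be a rescaling of a fixed cutoff function, supported in $\Delta_j$ and equal to $1$ on the inner disc of half the radius. Put
\[
\varepsilon_j=\frac{\delta^2}{\pi}\,a_{k(j)}(c_j,s,\lambda),\qquad
w_j(z)=\frac{\varepsilon_j\beta_j(z)}{z-c_j},\qquad
\kappa_j(z)=-\frac{\partial_{\bar z}\beta_j(z)}{\pi(z-c_j)} .
\]
The function $\kappa_j$ is supported on the outer annulus of $\Delta_j$. It has integral $1$ and size $O(\delta^{-2})$. On that annulus $w_j=O(\delta)$. Call $j$ \emph{active} if $\varepsilon_j\ne0$; this depends only on $s$. For $x(z)=\Phi_s(z,\xi(z),b)$ and small $\delta$, define
\begin{equation}\label{eq:u}
u(z)=\begin{cases}\tau_{k(j)}\bigl(x(z),w_j(z)\bigr)&\text{on an active disc }\Delta_j,\\ x(z)&\text{elsewhere.}\end{cases}
\end{equation}
By the chain rule, $u$ is holomorphic provided that
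\[
G^\delta_s(\eta):=\db\xi+H_s(z,\xi,b)-\sum_j\delta^2a_{k(j)}(c_j,s,\lambda)\,\kappa_j\,W_{k(j)}(z,s,\xi,b,w_j)\,d\bar z=0 .
\]

For a small solution, $u$ is an $\cA$-curve. The original punctures keep their types by Step 1. On the inner disc of $\Delta_j$, the map $x$ is holomorphic. Let $w=\omega(x)$ be a puncture of $\tau_{k(j)}(x,\cdot)$. The function $1/\omega$ is holomorphic and bounded, and the corresponding punctures of $u$ are the solutions of
\[
z-c_j=\varepsilon_j/\omega(x(z)).
\]
Since $\varepsilon_j=O(\delta^2)$, Rouch\'e's theorem gives exactly one solution, and it is simple. So $z\mapsto(x(z),w_j(z))$ crosses the divisor $w=\omega(x)$ transversally. The new puncture of $u$ therefore has the same type as the puncture of the tooth.

\medskip\noindent\emph{Step 4: solving the equation.}
Let $\mathcal B=C^{0,1/4}(E)\oplus\CC^P\oplus\CC^m$ and $R^\delta_s=G^\delta_s-G_s$. On a fixed small ball in $\mathcal B$, the map $R^\delta_s$ takes values in $L^\infty$. It is holomorphic in $\eta$, continuous in $s$, and bounded independently of $\delta$.

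Pair $R_s^\delta(\eta)$ with a smooth test form. Since $\int\kappa_j=1$ and $\xi$ is H\"older continuous, each square contributes $O(\delta^{2+1/4})$. The discarded region has area $O(\delta)$. Hence $R^\delta_s(\eta)\to0$ weakly in $L^4$ as $\delta\to0$, uniformly in $s$ and $\eta$.

By \eqref{eq:onto}, $L_s$ has a right inverse $Q_s$, continuous in $s$, whose values satisfy $\xi(z_i)=0$ for all $i$. The inclusion $W^{1,4}\subset C^{0,1/4}$ is compact. So $Q_sR^\delta_s\to0$ uniformly in the norm of $\mathcal B$. By Cauchy's estimates, the same holds for its derivative on a smaller ball.

The remainder $G_s-L_s$ contains no derivatives and vanishes to second order at $0$. Therefore, for small $\delta$ and small $\eta_0\in\ker L_s$, the map
\[
\eta\longmapsto\eta_0-Q_s\bigl((G_s-L_s)(\eta)+R^\delta_s(\eta)\bigr)
\]
is a contraction of a small ball in $\mathcal B$. Its fixed point has $\xi\in W^{1,4}$ and solves $G^\delta_s(\eta)=0$, so $\xi$ is smooth by elliptic regularity. The fixed point depends holomorphically on $\eta_0$. For $\eta_0=0$ it depends continuously on $s$ and tends to $0$ with $\delta$. Let $u_s$ be the $\cA$-curve given by $\eta_0=0$.

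The values $\xi(z_i)$ of the fixed point are those of $\eta_0$, and by \eqref{eq:onto} they can be varied arbitrarily. The active discs do not change as $\eta_0$ varies. So $u_s$ is free by Lemma \ref{lem:criterion}.

Scaling $(\xi,b)$ to zero gives a homotopy from $x$ to $F_s$. By \eqref{eq:u}, the curve $u_s$ is a connected sum of $x$ with the active teeth. If all $\alpha_k$ vanish near $z_0$, then $u_s=x$ on a fixed neighbourhood of $z_0$. There it is uniformly close to $F_s$, and it has the same value at $z_0$. This proves (1).

\medskip\noindent\emph{Step 5: following the component.}
In case (2), fix a small $\delta$. Let $I(s)$ be the set of active discs, and let $\Theta_j\in\Theta$ be the component of $\tau_{k(j)}$. Define
\[
M(s)=(\text{the component of }u_s)+\sum_{j\notin I(s)}\Theta_j .
\]
We claim that $M(s)$ is locally constant. Let $s_\nu\to s$. After passing to a subsequence, $I(s_\nu)$ is a fixed set $I\supset I(s)$, and $\varepsilon_j(s_\nu)\to0$ for $j\in I\setminus I(s)$.

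On the inner disc of such a $\Delta_j$, formula \eqref{eq:u} is the map $\tau_{k(j)}(x(z),w)$ on the curve $(z-c_j)w=\varepsilon_j$. Thus $u_{s_\nu}$ converges to the comb with handle $u_s$ and teeth $\tau_{k(j)}(u_s(c_j),\cdot)$ for $j\in I\setminus I(s)$. The convergence is uniform, also across the nodes and in the coordinates $y$ at the punctures. It is therefore convergence in the moduli stack. The comb is a free tree, so Lemma \ref{lem:good}(1) gives $M(s_\nu)=M(s)$ for large $\nu$. This proves the claim.

At $s=0,1$ no disc is active and the fixed point is $0$, so $u_s=F_s$. Hence $M_0+\sum_j\Theta_j=M_1+\sum_j\Theta_j$. Adding further members of $\Theta$ gives (2).
\end{proof}

\subsection{The stable classification}

\begin{lem}\label{lem:T}
Assume \textup{(H1)} and \textup{(H2)}. There is a finite set $\Theta$ of good rational components such that $U_\Theta=U$, the component $T_\Theta$ is very free, and its curves are full.
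\end{lem}
\begin{proof}
By Lemma \ref{lem:good}(3) there is a good very free component $T_0$. Put $V=U_{\{T_0\}}$, which is nonempty.

Let $x\in U$ and $v\in T_xU$. Choose a holomorphic disc with this $1$-jet whose punctured disc lies in $V$. Apply Lemma \ref{lem:germs}, and then Proposition \ref{prop:graft}(1) with the set $\{T_0\}$. We obtain a free rational curve through $x$ which meets $V$ and has derivative close to $v$.

We modify this curve three times, keeping its value $x$ and changing its derivative arbitrarily little. First attach a curve of $T_0$ and smooth. We may choose a very free curve here: after shrinking $V$ at the outset, such curves pass through all its points. Next deform the resulting very free curve so that it meets the open set of Lemma \ref{lem:good}(3). Finally smooth the tree given by that lemma. The result lies in a good component.

Letting $v$ run through a basis, we get $x\in U_\Theta$ for some finite $\Theta$. By quasi-compactness, one finite set $\Theta\ni T_0$ satisfies $U_\Theta=U$.

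By Lemma \ref{lem:germs} with $V=U$, every type in $\cA$ occurs on a smooth $\cA$-map from $\PP^1$. The group $\pi_1(U)$ is finitely generated, so by (H2) it is generated by finitely many conjugates of the boundary loops. A connected sum of copies of these maps along suitable paths is therefore full. Fullness is preserved by homotopies and further connected sums. So Proposition \ref{prop:graft}(1) and Lemma \ref{lem:good}(3) give a good component of full curves. Add it to $\Theta$.
\end{proof}

\begin{thm}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}, and let $T=T_\Theta$ be as in Lemma \ref{lem:T}. Then \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem \ref{thm:intro} hold for every $C$.
\end{thm}
\begin{proof}
Let $\tau$ be a general curve of $T$.

(1) If $M+kT=M'+kT$, then $[M]=[M']$. Conversely, let $f\in M$ and $f'\in M'$ have the same class. By Proposition \ref{prop:top}(2), the maps $f\#a\tau$ and $f'\#a\tau$ are homotopic for some $a\ge2g+1$. They are homotopic to general curves of $M+aT$ and $M'+aT$ respectively. These curves satisfy the vanishing hypothesis of Proposition \ref{prop:graft}(2), by Subsection \ref{subsec:gluing}. That proposition gives $M+kT=M'+kT$ for some $k$, and hence for all larger $k$.

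(2) Propositions \ref{prop:top}(1) and \ref{prop:graft}(1) give a free curve whose class is $\beta+a[T]$ plus a sum of classes of members of $\Theta$. Attaching further members of $\Theta$ gives the class $\beta+k[T]$ for any large $k$.

(3) Choose a dense open $V\subset U$ and a connected finite \'etale cover $Y\to V$ whose fibre $Y_x$ is the set of components of $(M+T)^\bullet_x$. We must show that $Y$ has degree one.

Let $x=\tau(0)$, a general point of $V$. Consider the trees in which a marked constant component joins a curve of $M$ and a curve of $T$. They dominate $Y$, so each point of $Y_x$ is represented by such a tree. Since $T^\bullet_x$ is connected, we may take its curve of $T$ to be $\tau$. Moving the marked point onto $\tau$ and along it gives a section of $Y$ over $\tau^{-1}(V)$ through the given point of $Y_x$. Thus $Y$ splits completely over $\tau^{-1}(V)$.

Let $Z$ be a divisorial component of $U\setminus V$. Since $U_\Theta=U$, some curve of $\Theta$ meets $Z$ transversally at a general point. This persists under deformation and smoothing, so $\tau$ also meets $Z$ transversally at a smooth point of $U\setminus V$. Hence the meridian of $Z$ acts trivially on $Y_x$. The action of $\pi_1(V)$ therefore factors through $\pi_1(U)$. This group is the monodromy group of $\tau$, which acts trivially. So $Y=V$.
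\end{proof}

\begin{cor}\label{cor:count}
Corollary \ref{cor:introcount} holds.
\end{cor}
\begin{proof}
Put $H=H_2(U^+,\ZZ)$. By Lemma \ref{lem:good}(3), every free rational class has a positive multiple which is the class of a good component. By Theorem \ref{thm:main} for $\PP^1$, the classes of good rational components generate $H$. So finitely many such classes generate a monoid $\Gamma$ which generates $H$ as a group and whose cone contains $\Lambda$.

The elements of $H$ whose numerical class lies in this cone form a finite union of translates $h_i+\Gamma$. Write $h_i=\gamma_i-\gamma_i'$ with $\gamma_i,\gamma_i'\in\Gamma$, and put $\gamma=\sum\gamma_i'$. Then $\gamma+h\in\Gamma$ for every such element $h$.

Fix a good component $M_0$ with source $C$, which exists by Theorem \ref{thm:main}. By Lemma \ref{lem:good}(2), every element of $H$ with numerical class in $[M_0]+\gamma+\Lambda$ is the class of a good component. A numerical class has $|\Br_\cA(U)|$ lifts to $H$ by Proposition \ref{prop:brauer}. By Theorem \ref{thm:main}, these lifts correspond bijectively to the stable equivalence classes.
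\end{proof}

\subsection{Stacks and Campana orbifolds}

We use the following theorem of Chen and Tseng \cite[Theorem 0.1]{CT}. Let $(X,\sum D_i)$ be log smooth and projective, with $-(K_X+\sum(1-1/m_i)D_i)$ nef and big. Then there is a free Campana rational curve whose class lies in the interior of the nef cone of curves, which avoids the intersections $D_i\cap D_j$, and whose contacts with $D_i$ all have order exactly $m_i$.

\begin{cor}\label{cor:apps}
Corollary \ref{cor:introapps} holds.
\end{cor}
\begin{proof}
(1) Over a dense open subset of $X$, the stack $\cX$ is a gerbe with finite stabilizers. Such a gerbe has a section over any smooth affine curve, since the curve is homotopy equivalent to a graph. As $\cX$ is proper, every rational curve meeting this open set lifts to an $\cA$-curve. So two general points are joined by a rational $\cA$-curve. There are only countably many families of these, so (H1) holds. The quotient of $\pi_1(\cX)$ by the normal subgroup generated by all stabilizers is $\pi_1(X)$, by \cite{Noo08}. This group is trivial because $X$ is normal and rationally connected, which gives (H2).

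(2), (3) The curve of Chen and Tseng lifts to the root stack with orders $m_i$. A general deformation of it is free there, and so avoids any given subset of codimension two. Consider the rational quotient of $X$ by chains of these free curves \cite[IV.4]{Kol96}. If it had positive dimension, the preimage of a general divisor would be a nonzero effective divisor of degree zero on the curve. This is impossible for a class in the interior of the nef cone. So two general points are joined by a chain of these curves. Smoothing the chains gives (H1), using only the contact orders $m_i$.

In case (3), hypothesis (H2) is the assumption on the orbifold fundamental group, and Remark \ref{rem:residue} describes $\Br_\cA(U)$. In case (2), the orders $m_i$ and $m_i+1$ are coprime, so the meridian of $D_i$ dies in $\pi_1(U^+)$. The variety $X$ is rationally connected by \cite{Zha}, hence simply connected, and (H2) follows. By Remark \ref{rem:residue}, a class in $\Br_\cA(U)$ has no residue along any $D_i$, so it lies in $\Br(X)$ by purity. Conversely, every class from $X$ extends to $U^+$.
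\end{proof}

\begin{rem}
Let $D\subset\PP^2$ be a smooth quintic, and let $\cA$ consist of contact order $2$. Then $\pi_1(U)=\ZZ/5\ZZ$ is generated by twice the meridian, so Corollary \ref{cor:introapps}(3) applies. We have $\Br(U)=H^1(D,\QQ/\ZZ)$, and hence $\Br_\cA(U)\cong(\ZZ/2\ZZ)^{12}$. The number of punctures identifies the numerical classes with the kernel $5\ZZ$ of $H_2(U^+,U)\to H_1(U)$. These classes correspond to the even degrees, which gives the example in the Introduction.
\end{rem}

\end{document}
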